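\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\def\HH{\mathfrak H}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\DD{\mathbb D}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\Var{{\rm Var}}
\def\dtv{d_{\rm TV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Breuer-Major theorem without summability]{The Breuer-Major Theorem without summability:\\ necessary and sufficient conditions,\\ in law and in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the sums of a square-integrable function $g$ of an ergodic Gaussian sequence or field are asymptotically normal. No rate of decay of the covariance is assumed unless $g$ is odd, and the criterion consists of finitely many explicit spectral conditions. In the same generality, every limit theorem for these sums, central or not, holds in total variation if $g$ has one square-integrable weak derivative. For mixing fields on $\R^k$, $k\ge2$, no regularity of $g$ is needed. The restriction concerning odd functions cannot be dropped: if $g$ is odd and is not a polynomial, then for a generic spectral density every symmetric stable law is a limit point of the normalized sums.

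\noindent{\bf Keywords:} Breuer-Major theorem; Necessary and sufficient conditions; Spectral measure; Total variation; Wiener chaos.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and main findings}
Consider a centered stationary Gaussian family $X=\{X_x\}$ with covariance $\rho(x)=\E(X_0X_x)$ and $\rho(0)=1$. Two cases are treated together.
\begin{itemize}
\item[\bf (S)] {\it Sequences.} Here $k=1$, $x\in\Z$, $dx$ is the counting measure, $t$ is a positive integer and $D_t=\{1,\dots,t\}$. Frequencies belong to the circle $\T=\R/2\pi\Z$.
\item[\bf (F)] {\it Fields.} Here $x\in\R^k$, $\rho$ is continuous, $X$ is jointly measurable, $t\ge1$ is real and $D_t$ is the centered ball of diameter $t$. Frequencies belong to $\R^k$.
\end{itemize}
The {\bf spectral measure} $\mu$ is the symmetric probability measure such that $\rho(x)=\int e^{i\lambda\cdot x}\mu(d\lambda)$. We write $\mu_q$ for its $q$th convolution power. Let $\gamma$ be the standard Gaussian measure, and let
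\[
g=\sum_{q\ge d}c_qH_q\in L^2(\gamma),\qquad c_d\ne0,
\]
have {\bf Hermite rank} $d\ge1$. We study
\[
S_t:=\int_{D_t}g(X_x)\,dx,\qquad \sigma_t^2:=\Var(S_t),\qquad Y_t:=S_t/\sigma_t .
\]
With $\Phi_t(\lambda):=\int_{D_t}e^{i\lambda\cdot x}dx$, one has
\[
\sigma_t^2=\sum_{q\ge d}q!c_q^2v_q(t),\qquad v_q(t):=\int_{D_t}\int_{D_t}\rho(x-y)^q\,dx\,dy=\int|\Phi_t|^2d\mu_q .
\]

\noindent{\bf Remark on notation.} The letter $N$ stands for a standard normal variable independent of everything else, $\Rightarrow$ for convergence in law, and $\dtv$ for the total variation distance. Limits are taken as $t\to\infty$ unless stated otherwise. Constants $c,C>0$ do not depend on $t$, and $\asymp$ means equality up to such constants. We denote by $B(\theta,\varepsilon)$ a closed ball of frequencies, and set
\[
A_q(t):=\int_{|x|\le t}|\rho(x)|^q\,dx .
\]

\begin{theorem}[\bf Breuer-Major \cite{BM}]\label{t:bm}
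If $A_d(t)$ is bounded, then $\sigma_t^2/t^k$ has a finite limit. If this limit is positive, then $Y_t\Rightarrow N$.
\end{theorem}

Nourdin, Nualart and Peccati \cite{NNP} proved that, for sequences, this convergence holds in total variation when $d=2$ and $g\in\DD^{1,4}(\R,\gamma)$, and they pointed out the lack of an exhaustive criterion. Like most refinements of Theorem \ref{t:bm}, their result keeps the summability of $|\rho|^d$. That assumption is far from necessary, and to our knowledge an exhaustive criterion was missing even for convergence in law. This paper answers two questions.
\begin{itemize}
\item[\bf (a)] For which pairs $(\rho,g)$ does a Central Limit Theorem (CLT) hold?
\item[\bf (b)] Without summability, does one weak derivative of $g$ still upgrade convergence in law to convergence in total variation?
\end{itemize}

\smallskip
{\it We assume throughout that $\mu$ has no atoms, which means that $X$ is ergodic, and that $\sigma_t>0$ for large $t$.} (If $\mu$ has an atom and $g$ is not odd, even the law of large numbers fails.) Our main results require only that the following hold for some integer $p\ge1$:
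\begin{equation}\label{Hp}\tag{H$_p$}
t^kA_p(t)=O(\sigma_t^2),\qquad\text{or}\qquad g\text{ is a polynomial of degree at most }p .
\end{equation}
By Lemma \ref{l:H}, this is automatic in each of the following situations:
\begin{itemize}
\item $\rho$ is arbitrary and $g$ is not odd, with $p$ the first even index such that $c_p\neq0$;
\item $g$ is arbitrary and $\rho\ge0$, with $p=d$;
\item $g$ is arbitrary and $\int|\rho|^p<\infty$ for some $p$, however large.
\end{itemize}

Call a pair $(r,s)$ of positive integers {\bf active} if $r+s\le p$ and $c_{r+s}\ne0$. Let $R_r$ be the operator on $L^2(D_t)$ with kernel $\rho(x-y)^r$, which for sequences is a Toeplitz matrix. Set
\[
\Lambda_{r,s}(t):=\text{the largest eigenvalue of }R_rR_s .
\]
The measure
\[
\Pi_{r,s}(d\lambda,d\lambda'):=|\Phi_t(\lambda-\lambda')|^2\mu_r(d\lambda)\,\mu_s(d\lambda')
\]
has mass $v_{r+s}(t)$, and records which frequencies produce the variance of the chaos of order $r+s$. With $\Delta(\lambda,\lambda'):=\max(|\lambda-\lambda'|,1/t)$, its {\bf concentration} is
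\[
Q_{r,s}(t):=\sup_{\theta}\ \sup_{\varepsilon\ge1/t}\ \Pi_{r,s}\big\{(\lambda,\lambda'):\ |\lambda-\theta|\le\varepsilon\le\Delta(\lambda,\lambda')\big\}.
\]
Statements in total variation use the condition
\begin{equation}\label{Reg}\tag{R}
g\in\DD^{1,2}(\R,\gamma),\qquad\text{or}\qquad k\ge2\ \text{ and }\lim_{|x|\to\infty}\rho(x)=0 .
\end{equation}
The first alternative means that $\sum_qq\,q!c_q^2<\infty$. The second one imposes nothing on $g$.

\begin{theorem}[\bf Exhaustive criterion]\label{t:main}
Assume \eqref{Hp}. The following are equivalent:
\begin{itemize}
\item[(i)] $(S_t-b_t)/a_t\Rightarrow N$ for some $a_t>0$ and $b_t\in\R$;
\item[(ii)] $Y_t\Rightarrow N$;
\item[(iii)] $\Lambda_{r,s}(t)=o(\sigma_t^2)$ for every active pair $(r,s)$.
\end{itemize}
For sequences, they are also equivalent to
\begin{itemize}
\item[(iv)] $Q_{r,s}(t)=o(\sigma_t^2)$ for every active pair $(r,s)$.
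\end{itemize}
Under \eqref{Reg}, they are also equivalent to
\begin{itemize}
\item[(v)] $\dtv(Y_t,N)\to0$.
\end{itemize}
These equivalences remain true along any sequence $t_j\to\infty$.
\end{theorem}

Suppose for instance that $c_2\ne0$, as in \cite{NNP}, or as for the volume of an excursion set at a non-zero level. Then {\it the CLT holds if and only if the largest eigenvalue of the covariance operator $R_1$ is $o(\sigma_t)$}.

The next statement also applies when the CLT fails. Write $P_t:=\sigma_t^{-1}\sum_{q\le p}c_q\int_{D_t}H_q(X_x)dx$ and $\tau_t^2:=1-\Var(P_t)$.

\begin{theorem}[\bf Arbitrary limits]\label{t:all}
Assume \eqref{Hp}.
\begin{enumerate}
\item For every $\xi\in\R$, $\E\, e^{i\xi Y_t}-\E\, e^{i\xi(P_t+\tau_tN)}\to0$. Every non-degenerate limit in law of $(S_t-b_t)/a_t$ along a sequence $t_j\to\infty$ has moments of all orders.
\item If \eqref{Reg} holds, $t_j\to\infty$ and $Y_{t_j}\Rightarrow Y$, then $\dtv(Y_{t_j},Y)\to0$.
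\end{enumerate}
\end{theorem}

The criterion takes a simpler form when the variance grows steadily faster than the boundary of $D_t$, in the sense that, for some $\eta>0$ and all large $t$,
\begin{equation}\label{G}
1+\sigma_u^2\le C\,(u/t)^{k-1+\eta}\,\sigma_t^2,\qquad 1\le u\le t .
\end{equation}
This is the case if $d$ is even, if $\rho\ge0$, or if $\sigma_t^2\asymp t^a$ for some $a>k-1$.

\begin{theorem}[\bf One-scale criterion]\label{t:one}
Assume \eqref{Hp} and \eqref{G}. Then $Y_t\Rightarrow N$ if and only if, for every active pair,
\begin{equation}\label{e:one}
t^{2k}\sup_\theta\,\mu_r\big(B(\theta,1/t)\big)\,\mu_s\big(B(\theta,1/t)\big)=o(\sigma_t^2).
\end{equation}
If $k\ge2$ and $X$ is isotropic, the supremum can be replaced by the value at $\theta=0$.
\end{theorem}

In the following three cases, ergodicity is the only other assumption, and the answer depends on $g$ through its Hermite rank alone.

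\begin{corollary}\label{c:cor}
Let $d\ge2$.
\begin{enumerate}
\item If $d$ is even, then $Y_t\Rightarrow N$ if and only if
\begin{equation}\label{e:even}
\sup_\theta\,\mu_r\big(B(\theta,1/t)\big)\,\mu_{d-r}\big(B(\theta,1/t)\big)=o\Big(\mu_d\big(B(0,1/t)\big)\Big),\qquad 0<r<d .
\end{equation}
If $k\ge2$ and $X$ is isotropic, it suffices to take $\theta=0$.
\item If $\rho\ge0$, then $Y_t\Rightarrow N$ if and only if $A_1(t)A_{d-1}(t)=o(t^kA_d(t))$.
\item If $X$ is a sequence and $\rho$ is non-increasing on $\{0,1,\dots\}$, then $Y_t\Rightarrow N$ if and only if $A_d$ is slowly varying.
\end{enumerate}
\end{corollary}

Our last result shows that \eqref{Hp} cannot be dropped. It applies, for example, to $g={\rm sign}$. Let $\mathcal F$ be the complete metric space of even probability densities on $\T$, with the $L^1$ distance. Each of them is the spectral density of a sequence such that $\rho(x)\to0$. Let $Z_\beta$ have characteristic function $e^{-|\xi|^\beta}$.

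\begin{theorem}[\bf Odd functions]\label{t:odd}
Let $g\in L^2(\gamma)$ be odd and not a polynomial. For all spectral densities in a dense $G_\delta$ subset of $\mathcal F$, and for all $\beta\in(0,2]$, there exist $t_j\to\infty$ and $a_j>0$ such that
\[
S_{t_j}/a_j\Rightarrow Z_\beta,\qquad\text{while}\qquad \Lambda_{r,s}(t_j)=o(\sigma_{t_j}^2)\ \text{ whenever }c_{r+s}\ne0 .
\]
\end{theorem}

\subsection{Comparison with existing results}\

\begin{itemize}
\item[\bf (1)] {\it Classical results.} Sufficient conditions for the CLT were given by Breuer and Major \cite{BM}, Giraitis and Surgailis \cite{GS} and Chambers and Slud \cite{CS1}. The latter authors also studied necessary conditions \cite{CS2}. Non-Gaussian limits were obtained in \cite{DM,Ro,Ta} for regularly varying, possibly oscillating, covariances. The slowly varying regime goes back to \cite{BM,GS}, and Corollary \ref{c:cor}(3) shows that it is the exact range of the CLT for monotone covariances.

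In general, the growth of the variance does not decide the matter. Let $X$ be a sequence, let $d=2$, and let $\mu$ be a Cantor-type measure with $\mu(B(\lambda,\varepsilon))\asymp\varepsilon^\kappa$ on its support, $0<\kappa<1$. The two sides of \eqref{e:even} have orders $t^{-2\kappa}$ and $t^{-\kappa}$. Hence the CLT holds, with $\sigma_t^2\asymp t^{2-\kappa}$.

\smallskip
\item[\bf (2)] {\it Chaotic expansions.} For $g=H_q$, the equivalence of (ii) and (iii) is a form of the Nualart-Peccati theorem \cite{NuPe}. For general $g$, the usual method \cite{HN,NP} checks contractions in every chaos and gives sufficiency only. We show that the chaoses above $p$ need no condition, and that those up to $p$ cannot compensate for one another. The second fact is deduced from a lower bound for moments, a simple case of Lata{\l}a's estimates \cite{La}. Limits of polynomials of bounded degree are studied by other means in \cite{HMP}.

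\smallskip
\item[\bf (3)] {\it Isotropic fields.} The closest earlier result without summability is the spectral CLT of Maini and Nourdin \cite{MN}. For $k\ge2$ and even $d$, they prove that $\int|\lambda|^{-k/d}\mu(d\lambda)<\infty$ is sufficient. They also treat some cases with $d=1$, but leave aside the odd ranks $d\ge3$. For balls, Corollary \ref{c:cor}(1) and Theorem \ref{t:one} give conditions that are necessary as well. Remark \ref{r:three} shows that the condition of \cite{MN} is not sufficient when $d=3$.

\smallskip
\item[\bf (4)] {\it Total variation.} For polynomial $g$, Theorem \ref{t:all}(2) is due to Nourdin and Poly \cite{NPo}. For sequences satisfying the assumptions of Theorem \ref{t:bm}, it was proved by Angst, Dalmao and Poly \cite{ADP}, following \cite{NNP}. Our proof borrows the smoothing argument of \cite{NPo} and the truncation of \cite{ADP}. That integrating over a field produces Malliavin regularity was shown in \cite{MRZ}.
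\end{itemize}

The recent functional versions of Theorem \ref{t:bm} in \cite{MPZ,MZ} also keep the summability assumption. Unlike the estimates of \cite{NNP}, our results are qualitative: no rate of convergence is claimed. For sequences, we do not address total variation when $g\notin\DD^{1,2}(\R,\gamma)$.

\subsection{Plan}
Section \ref{s:prel} gathers the tools. Theorems \ref{t:main} and \ref{t:all} are proved in Section \ref{s:main}, Theorem \ref{t:one} and Corollary \ref{c:cor} in Section \ref{s:one}, and Theorem \ref{t:odd} in Section \ref{s:odd}. An elementary lemma on stable laws is left to the Appendix.

\section{Preliminaries}\label{s:prel}

\subsection{Malliavin calculus}
We follow the notation of \cite{NP}. Let $W$ be an isonormal process over a real separable Hilbert space $\HH$, with multiple integrals $I_q$, derivative $D$, divergence $\delta$ and Ornstein-Uhlenbeck generator $L$. If $F=\sum_{q\ge1}I_q(f_q)$ with symmetric kernels, then
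\[
\E F^2=\sum_qq!\|f_q\|^2,\qquad \E\|DF\|^2=\sum_qq\,q!\|f_q\|^2,\qquad F=\delta(-DL^{-1}F).
\]
An element of the sum of the chaoses of order at most $\ell$ is called a {\bf polynomial} of degree at most $\ell$. By hypercontractivity, all the norms $\|F\|_m=(\E|F|^m)^{1/m}$ are equivalent on such polynomials. The {\bf Carbery-Wright inequality} (\cite{CW}, see also \cite{NPo}) states that a non-negative, non-zero polynomial $G$ of degree at most $\ell$ satisfies
\begin{equation}\label{e:cw}
\mathbb P(G\le\varepsilon\,\E G)\le C_\ell\,\varepsilon^{1/\ell},\qquad\varepsilon>0 .
\end{equation}
By the product formula, there are constants $C_{j,q,r}$ such that, for $j\le q$,
\begin{equation}\label{e:prod}
\langle DI_j(f),DI_q(h)\rangle=\sum_{r=1}^{j}C_{j,q,r}\,I_{j+q-2r}(f\widetilde\otimes_rh),
\end{equation}
where $f\widetilde\otimes_rh$ is the symmetrized contraction. For $0<r<q$, let $\|h\|_{(r)}$ be the operator norm of $h\in\HH^{\otimes q}$, seen as a map from $\HH^{\otimes(q-r)}$ to $\HH^{\otimes r}$. A contraction is the composition of this map with a Hilbert-Schmidt operator, so that
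\begin{equation}\label{e:contr}
\|f\widetilde\otimes_rh\|\le\|f\|\,\|h\|_{(r)} .
\end{equation}

The next lemma is a variant of results in \cite{HN,NR}.

\begin{lemma}\label{l:ind}
Let $Y_t=\sum_{q\ge1}I_q(h_{q,t})$ be bounded in $L^2$, with
\begin{equation}\label{e:tail}
\lim_{\ell\to\infty}\limsup_{t\to\infty}\sum_{q>\ell}q!\|h_{q,t}\|^2=0 .
\end{equation}
Let $p\ge0$, and assume that $\|h_{q,t}\|_{(r)}\to0$ whenever $q>p$ and $0<r<q$. Write $Y_t=P_t+T_t$, where $P_t$ collects the chaoses of order at most $p$, and let $\tau_t^2=\E T_t^2$. Then, for every $\xi\in\R$,
\begin{equation}\label{e:ind}
\E\, e^{i\xi Y_t}=e^{-\xi^2\tau_t^2/2}\,\E\, e^{i\xi P_t}+o(1).
\end{equation}
If moreover
\begin{equation}\label{e:tail2}
\lim_{\ell\to\infty}\limsup_{t\to\infty}\sum_{q>\ell}q\,q!\|h_{q,t}\|^2=0,
\end{equation}
then $\E\big|\langle DY_t,-DL^{-1}T_t\rangle-\tau_t^2\big|\to0$.
\end{lemma}

\begin{proof}
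Suppose first that $h_{q,t}=0$ for $q>\ell$, and put
\[
\Gamma_1=\langle DP_t,-DL^{-1}T_t\rangle,\qquad\Gamma_2=\langle DT_t,-DL^{-1}T_t\rangle-\tau_t^2 .
\]
Both variables are centered. By \eqref{e:prod}, they are finite linear combinations of multiple integrals of kernels $h_{j,t}\widetilde\otimes_rh_{q,t}$ with $q>p$ and $0<r<q$. By \eqref{e:contr}, they tend to zero in $L^2$, which is the second assertion. For $\psi(b)=\E\, e^{i(\xi P_t+bT_t)}$, integration by parts gives
\[
\psi'(b)=-b\tau_t^2\psi(b)-\E\big[e^{i(\xi P_t+bT_t)}(\xi\Gamma_1+b\Gamma_2)\big].
\]
Solving this equation between $0$ and $\xi$ yields \eqref{e:ind}.

In general, remove the chaoses above $\ell$. As $\ell\to\infty$, the error in \eqref{e:ind} vanishes by \eqref{e:tail}. The $L^1$ error in the second assertion vanishes by \eqref{e:tail2}, the Cauchy-Schwarz inequality and $\E\|DL^{-1}F\|^2\le\E\|DF\|^2$.
\end{proof}

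\subsection{A lower bound for moments}
The following estimate is contained in \cite{La} together with the classical decoupling inequalities. We give a direct proof.

\begin{lemma}\label{l:mom}
Let $F=\sum_{j=1}^pI_j(f_j)$, with symmetric kernels. For all $m\ge2$ and $0<r<q\le p$,
\[
\|N\|_m^2\,\|f_q\|_{(r)}\le C_p\|F\|_m ,
\]
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
Let $W^0,\dots,W^q$ be independent copies of $W$. For $j\le q$, let $J:\HH^{\otimes j}\to L^2$ be the linear isometry such that $J(h_1\otimes\dots\otimes h_j)=W^1(h_1)\cdots W^j(h_j)$.

For $a$ in the unit ball of $\R^q$, evaluate $F$ at the isonormal process $\sum_{l=1}^qa_lW^l+\sqrt{1-|a|^2}\,W^0$, and let $\Psi(a)$ be the conditional expectation of the result given $W^1,\dots,W^q$. Then $\|\Psi(a)\|_m\le\|F\|_m$. By Mehler's formula, $\Psi(a)$ is the sum of the multiple integrals, with respect to $(W^1,\dots,W^q)$, of the images of the $f_j$ under the $j$th tensor power of $h\mapsto(a_1h,\dots,a_qh)$. It is thus a polynomial in $a$ of degree at most $p$, in which the coefficient of $a_1\cdots a_q$ is $q!J(f_q)$. This coefficient is a fixed linear combination of finitely many values of $\Psi$ in the unit ball. Therefore
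\[
\|J(f_q)\|_m\le C_p\|F\|_m .
\]

Next, let $f\in\HH^{\otimes j}$. Given $W^1,\dots,W^{j-1}$, the variable $J(f)$ is centered Gaussian, with a variance of mean $\|f\|^2$. By Jensen's inequality,
\begin{equation}\label{e:jen}
\|J(f)\|_m\ge\|N\|_m\|f\| .
\end{equation}
Given $W^1,\dots,W^r$, the variable $J(f_q)$ is an expression of the same kind in $W^{r+1},\dots,W^q$, with a random kernel $\varphi\in\HH^{\otimes(q-r)}$. For a unit vector $b\in\HH^{\otimes(q-r)}$ we have $\|\varphi\|\ge|\langle\varphi,b\rangle|=|J(f_qb)|$, where $f_qb\in\HH^{\otimes r}$. Using \eqref{e:jen} conditionally, and then once more,
\[
\|J(f_q)\|_m\ge\|N\|_m\|J(f_qb)\|_m\ge\|N\|_m^2\|f_qb\| .
\]
It remains to take the supremum over $b$.
\end{proof}

\subsection{Variances and the spectral measure}
Let $x_t$ be the midpoint of $D_t$. Since $|x-x_t|\le t/2$ on $D_t$,
\begin{equation}\label{e:pos}
{\rm Re}\big(e^{-i\lambda\cdot x_t}\Phi_t(\lambda)\big)\ge c\,t^k\qquad\text{for }|\lambda|\le3/t .
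\end{equation}
We also use the standard bounds for the Dirichlet kernel and for the Fourier transform of a ball:
\begin{equation}\label{e:decay}
|\Phi_t(\lambda)|^2\le C\min\big(t^{2k},\ t^{k-1}|\lambda|^{-k-1}\big).
\end{equation}

\begin{lemma}\label{l:var}
For each $q\ge1$,
\begin{equation}\label{e:var}
c\,t^{2k}\mu_q\big(B(0,2/t)\big)\le v_q(t)\le |D_t|\,A_q(t).
\end{equation}
If $\rho^q\ge0$, then $v_q(t)\asymp t^kA_q(t)\asymp t^{2k}\mu_q(B(0,1/t))$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{e:pos}, and the second from $|x-y|\le t$ on $D_t$. Let $\chi$ be the indicator of $B(0,1/(2t))$, and let $\psi=\chi*\chi/\int\chi$. Then $0\le\psi\le1$, and $\psi$ is supported in $B(0,1/t)$. Its Fourier transform $\hat\psi=\hat\chi^2/\int\chi$ is non-negative, integrable, and at least $ct^{-k}$ on $\{|x|\le t\}$. If $\rho^q\ge0$, it follows that
\[
\mu_q\big(B(0,1/t)\big)\ge\int\psi\,d\mu_q=(2\pi)^{-k}\int\hat\psi(x)\rho(x)^q\,dx\ge c\,t^{-k}A_q(t).\qedhere
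\]
\end{proof}

\begin{lemma}\label{l:H}
Condition \eqref{Hp} holds if $c_p\ne0$ and $\rho^p\ge0$. It also holds for some $p$ if a power of $|\rho|$ is integrable. If $\rho^d\ge0$, then $\sigma_t^2\asymp t^kA_d(t)$ and \eqref{G} holds with $\eta=1$.
\end{lemma}

\begin{proof}
The first claim follows from $\sigma_t^2\ge p!c_p^2v_p(t)$ and Lemma \ref{l:var}. So does the last one, since $v_q\le|D_t|A_d$ for $q\ge d$, and $A_d$ is positive and non-decreasing.

Suppose now that $\int|\rho|^p<\infty$ and that $g$ is not a polynomial. Then $\rho$ vanishes at infinity, being uniformly continuous. Since $|\rho(x)|=1$ forces $|\rho(jx)|=1$ for all integers $j$, this implies
\begin{equation}\label{e:gap}
\sup_{|x|\ge\kappa}|\rho(x)|<1\qquad\text{for every }\kappa>0 .
\end{equation}
Choose $\kappa$ such that $\rho>0$ on $\{|x|<\kappa\}$. Call $\vartheta$ the supremum in \eqref{e:gap}, and take $\vartheta'\in(\vartheta,1)$. Then $\int\rho^q\ge c\,\vartheta'^q-C\vartheta^{q-p}$, with constants independent of $q>p$, and this is positive for large $q$. Pick such a $q$ with $c_q\ne0$. As $v_q(t)/|D_t|\to\int\rho^q$, we obtain $\sigma_t^2\ge ct^k$ for large $t$, which gives \eqref{Hp}.
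\end{proof}

We may assume that $X_x=W(e_x)$, with $\langle e_x,e_y\rangle=\rho(x-y)$. Then
\[
Y_t=\sum_{q\ge d}I_q(h_{q,t}),\qquad h_{q,t}=\frac{c_q}{\sigma_t}f_{q,t},\qquad f_{q,t}=\int_{D_t}e_x^{\otimes q}dx,\qquad\|f_{q,t}\|^2=v_q(t).
\]
Let $K:L^2(\mu_s)\to L^2(\mu_r)$ be the operator with kernel $K(\lambda,\lambda')=\Phi_t(\lambda-\lambda')$.

\begin{lemma}\label{l:op}
One has $\Lambda_{r,s}(t)=\|f_{r+s,t}\|_{(r)}^2=\|K\|_{\rm op}^2$. Moreover, for every ball $B$ of radius at most $3/(2t)$,
\begin{equation}\label{e:op}
c\,t^{2k}\mu_r(B)\mu_s(B)\le\Lambda_{r,s}(t)\le\min\big(v_{r+s}(t),\,A_r(t)A_s(t)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $w\in L^2(D_t)$ set $E_rw=\int_{D_t}w(x)e_x^{\otimes r}dx$. Then $E_r^*E_r=R_r$, and $f_{r+s,t}$ acts as $E_rE_s^*$. The squared norm of this operator is the spectral radius of $E_sR_rE_s^*$, hence that of $R_rR_s$. The same computation applies if $e_x^{\otimes r}$ is replaced by $e^{i\lambda\cdot x}\in L^2(\mu_r)$, and $E_rE_s^*$ then becomes $K$.

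The upper bounds come from the Hilbert-Schmidt norm and from Schur's test $\|R_r\|_{\rm op}\le A_r(t)$. For the lower bound, test $K$ on both sides against $\mathbf 1_B(\lambda)e^{i\lambda\cdot x_t}$ and use \eqref{e:pos}. (On the circle, $B$ is first lifted to an interval.)
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:all}}\label{s:main}

Every argument in this section is valid along an arbitrary sequence $t_j\to\infty$.

\medskip
\underline{\it Step 1: The chaoses above $p$.}
We check the assumptions of Lemma \ref{l:ind}. There is nothing to prove if $g$ is a polynomial of degree at most $p$, so assume that $t^kA_p(t)\le C\sigma_t^2$. By \eqref{e:var}, $v_q(t)\le C\sigma_t^2$ uniformly in $q\ge p$. This gives \eqref{e:tail}, and also \eqref{e:tail2} when $g\in\DD^{1,2}(\R,\gamma)$.

Suppose instead that $k\ge2$ and that $\rho$ vanishes at infinity. Then $\mu$ is not carried by a hyperplane through the origin, so $1-\rho(x)=\int(1-\cos\lambda\cdot x)\,\mu(d\lambda)\ge c|x|^2$ near $0$. Together with \eqref{e:gap}, this gives some $\vartheta<1$ such that, uniformly in $q\ge p$ and $t\ge1$,
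\[
A_q(t)\le Cq^{-k/2}+\vartheta^{q-p}A_p(t)\le CA_p(t)/q .
\]
Hence $q\,v_q(t)\le C\sigma_t^2$. So \eqref{e:tail2} holds under either alternative in \eqref{Reg}.

Now let $r+s>p$. Choose integers $1\le r'\le r$ and $1\le s'\le s$ with $r'+s'=p+1$, so that $r',s'\le p$. By \eqref{e:op}, the bound $|\rho|\le1$ and H\"older's inequality,
\begin{equation}\label{e:high}
\Lambda_{r,s}(t)\le A_{r'}(t)A_{s'}(t)\le C\,t^kA_p(t)\,\Big(\frac{A_p(t)}{t^k}\Big)^{1/p}.
\end{equation}
Since $\mu$ has no atoms, Wiener's lemma gives $A_2(t)=o(t^k)$, and therefore $A_p(t)=o(t^k)$. By Lemma \ref{l:op}, $\|h_{q,t}\|_{(r)}\to0$ for all $q>p$ and $0<r<q$.

\medskip
\underline{\it Step 2: Proof of Theorem \ref{t:all}{\rm (1)} and of {\rm (i)$\Leftrightarrow$(ii)}.}
The first claim of Theorem \ref{t:all}(1) is \eqref{e:ind}. It shows that every limit point of $Y_t$ has the law of $P_\infty+\tau N$, where $(P_\infty,\tau)$ is a limit point of $(P_t,\tau_t)$. By hypercontractivity, all the moments of $P_t$ converge to those of $P_\infty$ along the corresponding subsequence. Thus every limit point of $Y_t$ is centered, has variance one, and has moments of all orders.

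By the convergence of types theorem, a non-degenerate limit of $(S_t-b_t)/a_t$ is an affine image of such a limit point. This completes the proof of Theorem \ref{t:all}(1). It also shows that under (i) every limit point of $Y_t$ is standard normal, so (i) implies (ii). The converse is trivial.

\medskip
\underline{\it Step 3: Proof of {\rm (ii)$\Leftrightarrow$(iii)}.}
Under (iii), Step 1 and Lemma \ref{l:op} show that $\|h_{q,t}\|_{(r)}\to0$ for all $0<r<q$. Lemma \ref{l:ind}, applied with $0$ in place of $p$, gives (ii).

Conversely, assume (ii). For any limit point $(P_\infty,\tau)$, the variable $P_\infty+\tau N$ is standard normal. By Jensen's inequality, $\|P_\infty\|_m\le\|N\|_m$ for every $m\ge2$. Hence $\limsup_t\|P_t\|_m\le\|N\|_m$, and Lemma \ref{l:mom} yields
\[
\limsup_{t\to\infty}\|h_{q,t}\|_{(r)}\le\frac{C_p}{\|N\|_m},\qquad0<r<q\le p .
\]
Letting $m\to\infty$, we obtain (iii).

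\medskip
\underline{\it Step 4: Proof of Theorem \ref{t:all}{\rm (2)} and of {\rm (ii)$\Leftrightarrow$(v)}.}
Only the former needs a proof. We work along a sequence on which $Y_t\Rightarrow Y$, and we may assume that $\tau_t\to\tau$. We claim that for every $\eta>0$ there are $U_t\in{\rm Dom}\,\delta$ with
\begin{equation}\label{e:U}
\limsup_t\E|\delta(U_t)|<\infty,\qquad\limsup_t\E\big|1-\langle DY_t,U_t\rangle\big|\le\eta .
\end{equation}
If $\tau>0$, take $U_t=-\tau^{-2}DL^{-1}T_t$ and apply the second part of Lemma \ref{l:ind}.

If $\tau=0$, then $\E\|DT_t\|^2\to0$ by \eqref{e:tail2}. Put $G_t=\|DP_t\|^2$ and $U_t=DP_t/(G_t+\kappa)$, with $\kappa>0$. Then
\[
\delta(U_t)=\frac{-LP_t}{G_t+\kappa}+\frac{\langle DG_t,DP_t\rangle}{(G_t+\kappa)^2},\qquad
1-\langle DY_t,U_t\rangle=\frac{\kappa}{G_t+\kappa}-\langle DT_t,U_t\rangle .
\]
The first expression is bounded in $L^1$, by hypercontractivity. In the second one, the last term tends to zero in $L^1$ because $\|U_t\|\le\kappa^{-1/2}$. Finally, $\E G_t\ge\Var(P_t)\to1$, so \eqref{e:cw} gives, for large $t$,
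\[
\E\frac{\kappa}{G_t+\kappa}\le\sqrt\kappa+\mathbb P(G_t\le\sqrt\kappa)\le\sqrt\kappa+C\kappa^{1/(4p)} .
\]
Choosing $\kappa$ small proves \eqref{e:U}.

Let $h$ be continuous and compactly supported, with $|h|\le1$, and let $\tilde h$ be a primitive of $h$. The function $\varphi(y)=\tilde h(y)-\E\tilde h(y+\varepsilon N)$ satisfies $|\varphi|\le\varepsilon$ and $|\varphi'|\le2$. By the chain rule and duality,
\[
\E h(Y_t)-\E h(Y_t+\varepsilon N)=\E\varphi'(Y_t)=\E\big[\varphi(Y_t)\delta(U_t)\big]+\E\big[\varphi'(Y_t)\big(1-\langle DY_t,U_t\rangle\big)\big].
\]
Taking the supremum over $h$, we deduce from \eqref{e:U} that
\[
\omega(\varepsilon):=\limsup_t\dtv(Y_t,Y_t+\varepsilon N)\longrightarrow0\qquad\text{as }\varepsilon\to0 .
\]
The total variation distance is lower semicontinuous under weak convergence, so $\dtv(Y,Y+\varepsilon N)\le\omega(\varepsilon)$. By Scheff\'e's lemma, $\dtv(Y_t+\varepsilon N,Y+\varepsilon N)\to0$. Hence $\limsup_t\dtv(Y_t,Y)\le2\omega(\varepsilon)$ for every $\varepsilon>0$, as required.

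\medskip
\underline{\it Step 5: Proof of {\rm (iv)$\Rightarrow$(iii)}.}
We show, both for sequences and for fields, that
\begin{equation}\label{e:upper}
\Lambda_{r,s}^2\le C\,v_{r+s}^{3/2}\,\big(Q_{r,s}+Q_{s,r}\big)^{1/2}.
\end{equation}
This is enough, since $v_{r+s}\le C\sigma_t^2$ for an active pair. By Lemma \ref{l:op},
\[
\Lambda_{r,s}^2\le{\rm tr}\big((KK^*)^2\big)\le\int\big|K(\lambda_1,\lambda_1')K(\lambda_2,\lambda_2')\big|\,\big|K(\lambda_1,\lambda_2')K(\lambda_2,\lambda_1')\big|\,d\mu_r^{\otimes2}d\mu_s^{\otimes2}.
\]
The two products correspond to the two matchings of $\{\lambda_1,\lambda_2\}$ with $\{\lambda_1',\lambda_2'\}$. Let $b=\min(|\lambda_1-\lambda_2|,|\lambda_1'-\lambda_2'|)$, and say that a matching is {\it linked} if both of its pairs have $\Delta\ge b/2$.

At least one matching is linked. Otherwise each matching would contain a pair at distance less than $b/2$. Two pairs taken from different matchings have a point in common, so the triangle inequality would contradict the definition of $b$. By symmetry and the Cauchy-Schwarz inequality,
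\[
\Lambda_{r,s}^2\le2\,v_{r+s}\,\big(\Pi_{r,s}\otimes\Pi_{r,s}\big)(\mathcal L)^{1/2},
\]
where $\mathcal L$ is the set on which the matching $(\lambda_1,\lambda_1'),(\lambda_2,\lambda_2')$ is linked.

To estimate the measure of $\mathcal L$, we may assume, at the cost of a factor $2$, that $\varepsilon:=\Delta(\lambda_2,\lambda_2')\le\Delta(\lambda_1,\lambda_1')$. Fix $(\lambda_2,\lambda_2')$. Then either $\lambda_1\in B(\lambda_2,2\varepsilon)$ or $\lambda_1'\in B(\lambda_2',2\varepsilon)$. Cover these balls by a bounded number of balls of radius $\varepsilon$. This shows that the admissible $(\lambda_1,\lambda_1')$ have $\Pi_{r,s}$-measure at most $C(Q_{r,s}+Q_{s,r})$. Integrating in $(\lambda_2,\lambda_2')$ gives \eqref{e:upper}.

\medskip
\underline{\it Step 6: Proof of {\rm (iii)$\Rightarrow$(iv)}.}
We show that $Q_{r,s}\le C\Lambda_{r,s}$ for sequences. Fix $\theta$ and $\varepsilon\in[1/t,\pi]$, and cover $B(\theta,\varepsilon)$ by eight arcs of length $\varepsilon/4$. Let $I$ be one of them, with center $\lambda_0$, and consider the pairs such that $\lambda\in I$ and $\Delta(\lambda,\lambda')\ge\varepsilon$.

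If $|\lambda-\lambda'|<\varepsilon$, then $\varepsilon=1/t$ and both points lie in $B=B(\lambda_0,3/(2t))$. By \eqref{e:op}, such pairs have measure at most $t^2\mu_r(B)\mu_s(B)\le C\Lambda_{r,s}$.

All the other pairs lie in $I\times I'$, where $I'=\{\lambda':|\lambda'-\lambda_0|\ge\varepsilon/2\}$. Write $z=e^{i\lambda}$, $z_0=e^{i\lambda_0}$ and $w=e^{i\lambda'}$. Then $K(\lambda,\lambda')=z\,((z/w)^t-1)/(z-w)$, and the kernel
\[
\widetilde K(\lambda,\lambda'):=K(\lambda,\lambda')\Big(1+\frac{z-z_0}{z_0-w}\Big)=\frac{z\,((z/w)^t-1)}{z_0-w},\qquad(\lambda,\lambda')\in I\times I',
\]
has rank at most two. On this rectangle, $|z-z_0|\le\varepsilon/8$ and $|z_0-w|\ge\varepsilon/\pi$. The fraction $(z-z_0)/(z_0-w)$ is therefore a function of $\lambda$ times a function of $\lambda'$, and the product of their suprema is less than $1/2$. It follows that $\|\widetilde K\|_{\rm op}\le\frac32\|K\|_{\rm op}$, and that $|K|\le2|\widetilde K|$ on $I\times I'$. Consequently,
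\[
\Pi_{r,s}(I\times I')\le4\|\widetilde K\|_{\rm HS}^2\le8\|\widetilde K\|_{\rm op}^2\le18\,\Lambda_{r,s}.
\]
This completes the proof of both theorems. \qed

\section{Proof of Theorem \ref{t:one} and Corollary \ref{c:cor}}\label{s:one}

\underline{\it Step 1: The general case.}
Condition \eqref{e:one} is necessary by Theorem \ref{t:main} and \eqref{e:op}. Assume now that it holds. Fix an active pair and a number $M\ge2$, and let $q=r+s$.

The image of $\Pi_{r,s}$ under $(\lambda,\lambda')\mapsto\lambda-\lambda'$ is $|\Phi_t|^2\mu_q$. By \eqref{e:decay}, \eqref{e:var} and \eqref{G}, for $u=2^j\le t$ with $j\ge0$, this image gives to the shell $\{1/u<|\lambda|\le2/u\}$ a mass at most
\[
Ct^{k-1}u^{k+1}\mu_q\big(B(0,2/u)\big)\le C(t/u)^{k-1}v_q(u)\le C(u/t)^\eta\sigma_t^2 .
\]
It gives to $\{|\lambda|>2\}$ a mass at most $Ct^{k-1}\le Ct^{-\eta}\sigma_t^2$. Summing over $u<2t/M$, we get
\[
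\Pi_{r,s}\{|\lambda-\lambda'|>M/t\}\le C\,(M^{-\eta}+t^{-\eta})\,\sigma_t^2 ,
\]
with $C$ independent of $M$.

If $|\lambda-\lambda'|\le M/t$ and $|\lambda-\theta|\le\Delta(\lambda,\lambda')$, then $\lambda$ and $\lambda'$ both lie in $B(\theta,1/u)$, where now $u=\lfloor t/(2M)\rfloor$. By \eqref{e:one} at scale $u$ and by \eqref{G}, such pairs have measure $o(\sigma_u^2)=o(\sigma_t^2)$, uniformly in $\theta$. Hence $\limsup_tQ_{r,s}(t)/\sigma_t^2\le CM^{-\eta}$ for every $M$. We conclude by \eqref{e:upper} and Theorem \ref{t:main}.

\medskip
\underline{\it Step 2: The isotropic case.}
Assume \eqref{e:one} for $\theta=0$ only. If $|\theta|\le M/t$, then $B(\theta,1/t)\subset B(0,(M+1)/t)$, and the same change of scale gives the bound $o(\sigma_t^2)$.

If $|\theta|>M/t$, the ball $B=B(\theta,1/t)$ has at least $cM$ disjoint images under rotations, because $k\ge2$. These images have the same $\mu_r$-measure and the same $\mu_s$-measure as $B$. By \eqref{e:var},
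\[
cM\,t^{2k}\mu_r(B)\mu_s(B)\le t^{2k}\mu_q\big(B(0,2/t)\big)\le C\sigma_t^2 .
\]
Letting $t\to\infty$ and then $M\to\infty$ gives \eqref{e:one}. Theorem \ref{t:one} is proved.

\medskip
\underline{\it Step 3: Proof of Corollary \ref{c:cor}.}
In all three cases $\rho^d\ge0$; in (3), this is because ergodicity forces $\rho$ to decrease to $0$. By Lemmas \ref{l:var} and \ref{l:H}, conditions (H$_d$) and \eqref{G} hold, and
\[
\sigma_t^2\asymp t^kA_d(t)\asymp t^{2k}\mu_d\big(B(0,1/t)\big).
\]
Point (1) is thus a special case of Theorem \ref{t:one}.

If $\rho\ge0$, then \eqref{e:op} and Lemma \ref{l:var} give $\Lambda_{r,d-r}\asymp A_rA_{d-r}$. Since $r\mapsto\log A_r$ is convex, the largest of these products is $A_1A_{d-1}$. This proves (2).

In case (3), $A_1(t)A_{d-1}(t)\ge t^2\rho(t)^d$. The CLT therefore implies $A_d(2t)-A_d(t)\le2t\rho(t)^d=o(A_d(t))$, so that $A_d$ is slowly varying. Conversely, for $0<r<d$ and $\varepsilon\in(0,1)$, H\"older's inequality gives, for large $t$,
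\[
A_r(t)\le C(\varepsilon t)^{1-r/d}A_d(t)^{r/d}+Ct^{1-r/d}\big(A_d(t)-A_d(\varepsilon t)\big)^{r/d}.
\]
If $A_d$ is slowly varying, it follows that $A_r(t)=o(t^{1-r/d}A_d(t)^{r/d})$, and (2) applies. \qed

\begin{remark}\label{r:three}
Take $k=2$, $g=H_3$ and $\mu=\frac12(\omega+\nu)$. Here $\omega$ is uniform on the unit circle, and $\nu$ has density $c|\lambda|^{\alpha-2}$ on $B(0,1/4)$, with $2/3<\alpha<1$. The field is isotropic and $\int|\lambda|^{-2/3}\mu(d\lambda)<\infty$.

Near the origin, $\omega*\omega$ has a density of order $|\lambda|^{-1}$, and $\nu*\omega*\omega$ has a density of order $|\lambda|^{\alpha-1}$. There, $\omega*\omega*\omega$ and $\nu*\nu*\nu$ have bounded densities, while $\nu*\nu*\omega$ vanishes. Thus $\mu_3(B(0,\varepsilon))\le C\varepsilon^{1+\alpha}$, and \eqref{e:decay} gives $\sigma_t^2\le Ct^{3-\alpha}$. On the other hand, \eqref{e:op} gives $\Lambda_{1,2}(t)\ge c\,t^4\,t^{-\alpha}\,t^{-1}$. By Theorem \ref{t:main}, no normalization produces a CLT.
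\end{remark}

\section{Proof of Theorem \ref{t:odd}}\label{s:odd}

Baire category arguments for limit laws go back at least to \cite{Vo}, where the function varies and the process is fixed. Here the roles are exchanged.

\medskip
\underline{\it Step 1: Reduction to a density statement.}
Let $d_L$ be the L\'evy distance. For a rational $\beta\in(0,2)$ and an integer $\ell\ge3$, let $\mathcal U_{\beta,\ell}$ be the set of $f\in\mathcal F$ for which there exist $t\ge\ell$ and $a>0$ such that
\begin{equation}\label{e:open}
d_L(S_t/a,Z_\beta)<1/\ell,\qquad\sum_{m\le\ell}m!c_m^2v_m(t)<\sigma_t^2/\ell .
\end{equation}
For fixed $t$, these conditions are open with respect to the covariance matrix of $(X_1,\dots,X_t)$, as long as it is invertible. Indeed, the law of this vector is then continuous in total variation, and the series defining $\sigma_t^2$ converges uniformly. The matrix is invertible whenever $\mu$ has a non-zero absolutely continuous part. In particular, $\mathcal U_{\beta,\ell}$ is open.

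The law of $Z_\beta$ is continuous in $\beta\in(0,2]$, and $\Lambda_{r,s}\le v_{r+s}$. Hence every $f$ in the intersection of the sets $\mathcal U_{\beta,\ell}$ has the required properties. By Baire's theorem, it remains to prove that each $\mathcal U_{\beta,\ell}$ is dense.

\medskip
\underline{\it Step 2: Adding resonant atoms.}
Let $\zeta_{j,l}$ be independent standard complex Gaussian variables, and set $V_j=2\,{\rm Re}(\zeta_{j,1}\cdots\zeta_{j,q})$. By Lemma \ref{l:stable}, we can fix an odd $q>\ell$ with $c_q\ne0$, an integer $M$ and a number $b>0$ such that
\begin{equation}\label{e:close}
d_L\big((V_1+\dots+V_M)/b,\ Z_\beta\big)<1/\ell .
\end{equation}
Choose reals $\lambda_{j,l}$, for $j\le M$ and $l<q$, which together with $\pi$ are rationally independent. Put $\lambda_{j,q}=-\sum_{l<q}\lambda_{j,l}$. Then an integer relation $\sum_{j,l}n_{j,l}\lambda_{j,l}=0$ holds in $\T$ if and only if, for each $j$, the integer $n_{j,l}$ does not depend on $l$.

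Given $f\in\mathcal F$ and a small $\varepsilon>0$, set $\kappa=2Mq\varepsilon$ and, leaving the ergodic setting for a moment, consider
\[
X_x=\sqrt{1-\kappa}\,X'_x+\sqrt\varepsilon\,\sum_{j\le M}\sum_{l\le q}2\,{\rm Re}\big(\zeta_{j,l}e^{ix\lambda_{j,l}}\big),
\]
where $X'$ has spectral density $f$ and is independent of the $\zeta_{j,l}$. The spectral measure $\mu$ of $X$ is the sum of $(1-\kappa)f(\lambda)d\lambda$ and of atoms of mass $\varepsilon$ at the $2Mq$ distinct points $\pm\lambda_{j,l}$.

In the spectral representation, $f_{m,t}/t$ is the function $\Phi_t(\lambda_1+\dots+\lambda_m)/t$. It converges in $L^2(\mu^{\otimes m})$ to the indicator of $\{\lambda_1+\dots+\lambda_m=0\}$. Consequently $S_t/t$ converges in $L^2$ to a variable $S_\infty$, whose $m$th chaotic component has variance $m!c_m^2\mu_m(\{0\})$. Only the atoms of $\mu$ contribute to $\mu_m(\{0\})$. There are three cases.
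\begin{itemize}
\item If $m<q$, the component vanishes. Indeed, $c_m=0$ for even $m$. For odd $m$, a vanishing sum of $m$ atoms would give a non-trivial integer relation with $\sum|n_{j,l}|<q$, and there is none.
\item If $m=q$, the vanishing sums are the permutations of $\pm(\lambda_{j,1},\dots,\lambda_{j,q})$. The component is therefore $q!\,c_q\,\varepsilon^{q/2}(V_1+\dots+V_M)$.
\item The components with $m>q$ have total variance at most $\|g\|_{L^2(\gamma)}^2\kappa^{q+1}$, since $\mu_m(\{0\})\le\kappa^m$.
\end{itemize}
It follows that $S_\infty/(q!\,c_q\,\varepsilon^{q/2})\to V_1+\dots+V_M$ in $L^2$ as $\varepsilon\to0$. In view of \eqref{e:close} and of the symmetry of the $V_j$, both inequalities in \eqref{e:open} hold if $\varepsilon$ is small, $t$ is then large enough, and $a=t\,b\,q!\,|c_q|\,\varepsilon^{q/2}$.

\medskip
\underline{\it Step 3: End of the proof.}
Keep $t$ and $a$ fixed, and spread each atom uniformly over a short arc centered at it. If the arcs are short enough, \eqref{e:open} still holds, by Step 1. The new spectral measure has a density, which belongs to $\mathcal U_{\beta,\ell}$ and lies within $2\kappa$ of $f$ in $L^1$. Since $\kappa$ is arbitrarily small, $\mathcal U_{\beta,\ell}$ is dense. \qed

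\section*{Appendix}
\setcounter{section}{6}\setcounter{theorem}{0}

Stable limits for sums of long products are a known phenomenon, see \cite{BBM}. We need the following instance.

\begin{lemma}\label{l:stable}
Let $\beta\in(0,2)$. There exist integers $M_q$ and numbers $b_q>0$ such that, as $q\to\infty$, the sum of $M_q$ independent copies of $V=2\,{\rm Re}(\zeta_1\cdots\zeta_q)$, divided by $b_q$, converges in law to $Z_\beta$. Here the $\zeta_l$ are independent standard complex Gaussian variables.
\end{lemma}

\begin{proof}
Write $V=2e^{U}\cos\Theta$, where $U=\sum_l\log|\zeta_l|$ and $\Theta$ is an independent uniform angle. Let $w=\E|\zeta_1|^\beta$, and tilt the law of each $\zeta_l$ by the density $|\zeta_l|^\beta/w$. Under the tilted law, $\log|\zeta_l|$ has a bounded density, a finite variance and some mean $m$. Jensen's inequality gives $we^{-\beta m}\le1$.

Let $\pi_q$ be the tilted density of $U-qm$. By the local limit theorem for densities \cite[Section XV.5]{Fe}, $\sqrt q\,\pi_q$ is uniformly bounded and converges pointwise to a positive constant. Put $b_q=e^{qm}$ and $\varepsilon_q=(we^{-\beta m})^q/\sqrt q$, so that $\varepsilon_q\to0$. By dominated convergence, which applies because $0<\beta<2$,
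\[
\frac{\E\big[1-\cos(\xi V/b_q)\big]}{\varepsilon_q}=\int_\R\E\big[1-\cos(2\xi e^u\cos\Theta)\big]\,e^{-\beta u}\sqrt q\,\pi_q(u)\,du\longrightarrow c_\beta|\xi|^\beta ,
\]
with $c_\beta>0$. As $V$ is symmetric, the result follows with $M_q=\lceil1/(c_\beta\varepsilon_q)\rceil$.
\end{proof}

\end{document}
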